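\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\triple}[1]{\langle #1\rangle}

\title{Optimal Time Runs on Tries over General Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A run in a trie is a vertical path that spells a periodic string and cannot be
extended without breaking the period. The trie of \texttt{cocoa} and \texttt{cool},
for instance, has the runs \texttt{coco} and \texttt{oo}. If the trie is a single
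path, its runs can be found in linear time over a general ordered alphabet (Ellert
and Fischer, ICALP 2021). For arbitrary tries with $n$ edges, the best known bound is
$\Oh(n\lg\lg n)$, and it requires an integer alphabet (Sugahara et al., Theor.\
Comput.\ Sci.\ 2021). Both papers leave the complexity of runs on tries open. We
achieve $\Oh(n)$ time over general ordered alphabets, provided that the children of
each node are listed in sorted order. This gives $\Oh(n)$ time for every trie over a
linearly-sortable alphabet. The proviso is necessary: with unsorted children and
$\sigma$ distinct symbols, we show that the complexity is $\Theta(n\lg\lg\sigma)$. If
symbols can only be tested for equality, it is $\Theta(n\lg\sigma)$.
\end{abstract}

\section{Introduction and Related Work}

Runs, or maximal periodic substrings, give a compact description of all the squares
in a string. Kolpakov and Kucherov proved that a length-$n$ string has $\Oh(n)$ runs,
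and computed them in $\Oh(n)$ time for \emph{linearly-sortable alphabets}, such as
integers of polynomial size~\cite{KK}. Bannai et al.\ lowered the number of runs to
less than $n$, and reduced their computation to \emph{longest common extension (LCE)}
queries~\cite{Bannai}. Over a \emph{general ordered alphabet}, symbols can only be
compared with each other. Here, Kosolobov showed that $\Oh(n)$ comparisons
suffice~\cite{Kos15}. Faster and faster LCE algorithms then gave the time bounds
$\Oh(n\lg^{2/3}n)$~\cite{Kos16}, $\Oh(n\lg\lg n)$~\cite{GKRW} and
$\Oh(n\alpha(n))$~\cite{Cro}, until Ellert and Fischer reached $\Oh(n)$~\cite{EF}. If
only equality tests are allowed, the complexity is $\Theta(n\lg\sigma)$ for $\sigma$
distinct symbols. This was shown by Ellert, Gawrychowski and Gourdel~\cite{EGG}, who
refined the $\Theta(n\lg n)$ bound of Main and Lorentz~\cite{ML}.

Sugahara et al.\ extended runs from strings to tries~\cite{Sug}. They proved that a
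trie with $n$ edges has fewer than $n$ runs, and found them in $\Oh(n\lg\lg n)$ time
for integer alphabets. To our knowledge, this is still the best bound. For a general
ordered alphabet, one can first rank the symbols and obtain
$\Oh(n\lg\sigma+n\lg\lg n)$ time. Sugahara et al.\ ask whether linear time is
possible, and what can be done over general ordered alphabets. Tries are also the
subject of the closing question of~\cite{EF}.

\paragraph{Our Contributions.}
We determine the complexity of computing the runs of a trie. Let $d_v$ be the number
of children of node $v$, let $\Delta=\max_v d_v$, and let $\sigma\ge\Delta$ be the
number of distinct edge labels.

\begin{theorem}\label{thm:main}
All runs of a trie with $n$ edges can be computed deterministically in
\begin{itemize}
\item[\textup{(S)}] $\Oh(n)$ time and space over a general ordered alphabet, if the
children of each node are listed in increasing order of their labels;
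\item[\textup{(O)}] $\Oh(\sum_v d_v\lg\lg(d_v+4))\subseteq\Oh(n\lg\lg(\Delta+4))$ time
over a general ordered alphabet, if the children are listed in arbitrary order;
\item[\textup{(U)}] $\Oh(n\lg(\sigma+1))$ time if symbols can only be tested for
equality, without knowing $\sigma$.
\end{itemize}
\end{theorem}

A string is a trie with $\Delta=1$, so (S) contains the main theorem of~\cite{EF},
and (U) contains the time bound of~\cite{EGG}. Over a linearly-sortable alphabet, we
can sort all the edges at once. Hence (S) also improves the bound of~\cite{Sug} to
$\Oh(n)$.

All three bounds are optimal. For (U), testing square-freeness of a string already
takes $n\ln\sigma-3.6n$ equality tests in the worst case, for
$8\le\sigma\le n$~\cite[Theorem~1.1]{EGG}. For (O), we prove that
$\Omega(n\lg\lg\sigma)$ comparisons are needed (Theorem~\ref{thm:lower}). Thus, over
general ordered alphabets, tries with unsorted children are strictly harder than
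strings.

Unlike~\cite{Bannai,EF,Sug}, we do not use Lyndon words. We search for periods from
long to short, and ask only a few LCE queries for the long ones. To answer them, we
show that $q$ online LCE queries take $\Oh(n+q\lg^{\Oh(1)}n)$ time with equality tests
alone. For few queries, this removes the $\lg^*n$ factor from the
$\Oh(n\lg^*n+q\lg n)$ bound of Gawrychowski et al.~\cite{GKRW}.

Several ingredients are borrowed. Difference covers~\cite{BK} were applied to general
alphabets in~\cite{Kos16,GKRW,EGG}. The strategy of going from long to short periods,
and the idea of no longer looking at text that is known to be a copy, appear
in~\cite{EGG}. Replacing text by pointers on several levels is the principle of block
trees~\cite{Block}. We also use the union-find recursion of~\cite{GKRW}, deferred
sorting~\cite{KMR}, and decision trees for tiny inputs in the manner of~\cite{PR}.

\paragraph{A Note on the Model.}
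We use a word RAM with words of $\Omega(\lg n)$ bits. The labels are accessible only
through comparisons, each of which takes constant time. We refer to the three settings
of Theorem~\ref{thm:main} as models (S), (O) and (U). Our hidden constants are very
large, and we make no claim of practical efficiency.

\medskip
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:runs} reduces the
computation of runs to LCE queries, and Section~\ref{sec:lce} answers these queries.
We prove Theorem~\ref{thm:main} in Section~\ref{sec:together} and the lower bound in
Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Strings.}
We write $S[i..j]=S(i-1..j]=S[i..j+1)$ for the fragment $S[i]\cdots S[j]$. A positive
integer $p$ is a \emph{period} of $S$ if $S[i]=S[i+p]$ whenever both sides are
defined. By the \emph{periodicity lemma}~\cite{FW}, a string of length at least $p+q$
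with periods $p$ and $q$ has period $\gcd(p,q)$. We also use the following immediate
fact.
\begin{itemize}
\item[$(*)$] If $S$ has period $p$, and a fragment of length at least $p$ has a period
$\gamma$ that divides $p$, then $S$ has period $\gamma$.
\end{itemize}

\paragraph{Tries and LCEs.}
A \emph{trie} $T$ is a rooted tree with labeled edges in which the edges from a node
to its children have distinct labels. The label of a node is that of the edge to its
parent. Every node counts as its own ancestor and descendant, and a \emph{vertical
path} joins a node to one of its ancestors. The $i$-th ancestor $v\up i$ of $v$ can be
found in constant time after linear preprocessing~\cite{BF}. Let $S_v$ be the string
read from $v$ \emph{upwards} to the root. For $1\le p\le|S_v|$, let $\ext(v,p)$ be the
length of the longest common prefix of $S_v$ and $S_{v\up p}$. The longest prefix of
$S_v$ with period $p$ then has length $p+\ext(v,p)$.

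An \emph{LCE query} specifies two vertical paths, both read upwards or both read
downwards, and asks for the length of their longest common prefix. In particular, one
query yields $\ext(v,p)$. A \emph{heavy path decomposition}~\cite{ST} selects for each
inner node the edge to a child with the largest subtree. In a tree with $N$ edges, a
vertical path has at most $\lg(N+1)$ unselected edges.

We abbreviate the bounds of Theorem~\ref{thm:main} by
\[
C(T)=n \text{ in (S)},\qquad
C(T)=\sum_v d_v\lg\lg(d_v+4)\text{ in (O)},\qquad
C(T)=n\lg(\sigma+1)\text{ in (U)}.
\]
In each model, $C(T)\ge n$.

\paragraph{Repetitions and Runs.}
The following notion of a run is that of~\cite{Sug}.

\begin{definition}
A \emph{candidate} is a triple $\triple{v,u,p}$ with $\ext(v,p)\ge p$ and
$u=v\up(p+\ext(v,p))$. We call $v$ its \emph{bottom} and $u$ its \emph{top}. It is a
\emph{run} if $p$ is the shortest period of the string between $v$ and $u$, and no
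child of $v$ has label $S_v[p]$.
\end{definition}

A trie has fewer runs than edges~\cite{Sug}. Our algorithm records some candidates
that are not runs, and the next lemma removes them.

\begin{lemma}\label{lem:filter}
Given $K$ candidates that include all runs, we can extract the runs in $\Oh(n+K)$ time
without comparing symbols.
\end{lemma}
\begin{proof}
Say that $\triple{v,u,p}$ is \emph{dominated} by a different candidate
$\triple{v',u,p'}$ with the same top if $v'$ is a descendant of $v$ and $p'\le p$. A
run is not dominated: $p'<p$ contradicts the minimality of $p$, while $p'=p$ and
$v'\ne v$ give a child of $v$ with label $S_v[p]$. Now let $\triple{v,u,p}$ be a
candidate that is not a run, and let $\rho$ be the shortest period of its string. By
the periodicity lemma, $\rho$ divides $p$, so the period $\rho$ does not extend above
$u$. Extending it downwards as far as possible gives a run that dominates
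$\triple{v,u,p}$. Hence the runs are exactly the undominated candidates in the input.

Radix sort the candidates by top, then by preorder number of the bottom, then by
decreasing period, and remove duplicates. Scan the candidates of each top with a
stack. When $\triple{v',u,p'}$ arrives, first pop and output the entries whose bottom
is not an ancestor of $v'$. Then pop and discard the entries with period at least
$p'$, and push the new candidate. At the end, output the stack. Later stack entries
always have larger periods, and their bottoms are descendants of the earlier bottoms.
A candidate precedes all candidates that dominate it, so exactly the dominated ones
are discarded.
\end{proof}

\section{The Runs Algorithm for Tries}\label{sec:runs}

A \emph{scale} is a power of four. At scale $s$ we look for periods of at least $6s$,
and we only start searches at about $n/s$ nodes.

\begin{definition}
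An \emph{$s$-anchor} is a node $x$ whose depth is divisible by $s$ and that has a
descendant at distance $s$. Its \emph{region} $R_x$ is the set of edges within
distance $2s$ below $x$. For a node $v$ of depth at least $s$, let $a_s(v)$ be the
unique $s$-anchor among the ancestors of $v$ at a distance in $[s,2s)$.
\end{definition}

Each $s$-anchor has a path of $s$ edges directly below it, and these paths are
edge-disjoint. Thus there are at most $n/s$ anchors, and $|R_x|\ge s$. Each edge lies
in at most two regions of a scale, so $\sum_x|R_x|\le 2n$. Every $4s$-anchor is an
$s$-anchor, which lets us list the anchors of all scales in $\Oh(n)$ time.

Let $x$ be an $s$-anchor and $2s\le p\le|S_x|$. The \emph{walk} for $p$ descends from
$x$ along the longest possible prefix of the \emph{predicted string}
$S_x[p]\,S_x[p-1]\cdots S_x[p-2s+1]$. If it ends in a node $v$ after $d$ steps, then
\begin{equation}\label{eq:walk}
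\ext(v,p)=\ext(x,p)+d .
\end{equation}
To \emph{try} $p$ means to perform this walk, and to record the candidate with bottom
$v$ and period $p$ if $\ext(v,p)\ge p$.

\begin{definition}
A \emph{job} of scale $s$ is a pair $(x,a)$ of an $s$-anchor and an integer $a\ge6s$.
Its \emph{targets} are the runs $\triple{v,u,p}$ with $a_s(v)=x$ and $p\in[a,a+s)$.
The job is \emph{solved} if all its targets have been recorded.
\end{definition}

For a target $\triple{v,u,p}$, the walk for $p$ reaches $v$ in fewer than $2s$ steps
and cannot continue. Hence trying $p$ records the target, and (\ref{eq:walk}) gives
\begin{equation}\label{eq:target}
\ext(x,p)>p-2s\ge a-2s\ge 4s .
\end{equation}

\subsection{Processing a Single Job}

We give two procedures. The first always solves the job, but takes time linear in the
region.

\begin{lemma}\label{lem:full}
A job $(x,a)$ of scale $s$ can be solved with $\Oh(1)$ LCE queries and $\Oh(|R_x|)$
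further time, using only equality tests and recording at most $s$ candidates.
\end{lemma}
\begin{proof}
The Knuth--Morris--Pratt algorithm~\cite{KMP} finds in $\Oh(s)$ time the shortest
period $\rho$ of $S_x[1..2s]$ and the set
$P=\{p\in[a,a+s) \mid S_x(p..p+2s]=S_x[1..2s]\}$. By (\ref{eq:target}), it suffices to
try all $p\in P$. A single walk takes $\Oh(|R_x|)$ time if we scan the children of
every visited node. This settles the case $|P|\le1$.

Otherwise, the difference of any two elements of $P$ is a period of $S_x[1..2s]$ that
is less than $s$. Therefore $\rho<s$, and all the occurrences overlap in more than
$\rho$ symbols. They lie in one maximal fragment $S_x(\alpha..\beta]$ with period
$\rho$. Three LCE queries yield $\alpha$, $\beta$ and $k=\rho+\ext(x,\rho)$. For
$p\in P$, the strings $S_x$ and $S_{x\up p}$ start with the same $\rho$ symbols, and
keep the period $\rho$ for exactly $k$ and $\beta-p$ symbols, respectively. Hence
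$\ext(x,p)=\min(k,\beta-p)$ unless $p=\beta-k$, and for this one value we use another
query. Due to (\ref{eq:walk}), it only remains to perform the walks.

Let $Q$ be the length-$2s$ prefix of $(S_x[\rho]\cdots S_x[1])^\infty$. Compute the
longest downward path $x=z_0,z_1,\dots,z_h$ that spells a prefix of $Q$. The predicted
string of $p\in P$ agrees with $Q$ in the first $\min(p-\alpha,2s)$ symbols. If
$p-\alpha<2s$, it differs from $Q$ in the next symbol $S_x[\alpha]$.

\emph{Case 1: $p-\alpha>h$ or $p-\alpha\ge2s$.} The walk ends in $z_h$.

\emph{Case 2: otherwise.} The walk reaches $z_{p-\alpha}$, where it stops or leaves
the path. We perform the rest of it by scanning children. For different $p$, these
remaining parts are node-disjoint, so together they take $\Oh(|R_x|)$ time.
\end{proof}

The second procedure needs only about $\sqrt s$ queries. It may fail, but then it
confines the periods of the targets to a short range that is the same for all jobs of
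the anchor.

\begin{lemma}\label{lem:sparse}
Let $(x,a)$ be a job of scale $s$. By sorting at most $2\sqrt s$ fragments of $S_x$,
followed by $\Oh(\sqrt s)$ LCE queries and at most one walk, we can either solve the
job or \emph{defer} it. In the latter case we obtain an integer $\kappa$ such that
\[
\kappa-s<p<\kappa+5s
\]
for the period $p$ of every target. All deferred jobs of $x$ at scale $s$ yield the
same $\kappa$.
\end{lemma}
\begin{proof}
Let $g=\sqrt s$ and $m=a-3s$. Consider the offsets $i\in[0,g)$ and
$j\in\{a+g-1,a+2g-1,\dots,a+g^2-1\}$. Every integer in $[a,a+s)$ is $j-i$ for exactly
one pair of offsets. Call $j-i$ a \emph{hit} if $S_x(i..i+m]$ and $S_x(j..j+m]$ both
exist and are equal. Since $i+m<a-2s$, the period of every target is a hit by
(\ref{eq:target}).

We sort the at most $2g$ fragments and group the equal ones. This tells us whether
there are zero, one, or more hits. With zero hits there is nothing to do. If there is
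one hit, we try it. In both cases the job is solved.

Suppose that we find two hits $p'<p''$, and let $\pi=p''-p'<s$. The fragment
$Y=S_x(s..m]$ has length $a-4s\ge2s$ and is contained in every fragment
$S_x(i..i+m]$. Hence it occurs again at distances $p'$ and $p''$, and so it has period
$\pi$. Let $y=x\up s$, so that $Y$ is a prefix of $S_y$. We defer the job with
$\kappa=\pi+\ext(y,\pi)$, the length of the longest prefix of $S_y$ with period $\pi$.

Let $\triple{v,u,p}$ be a target. Then $\kappa\ge|Y|=a-4s>p-5s$. Assume that
$\kappa\ge p+\pi$. By (\ref{eq:target}) we have $\ext(y,p)>3s>\pi$, so $S_y[1..p+\pi]$
has both periods $p$ and $\pi$. Thus $S_y[1..p]$ has period $\gcd(p,\pi)<p$. This
fragment lies inside the run, because $y$ is less than $3s\le p$ edges above $v$. By
$(*)$, the run has a period shorter than $p$, a contradiction. Therefore
$\kappa<p+s$.

Finally, let two deferred jobs of $x$ yield $\pi$ and $\pi'$. Both are less than $s$
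and are periods of $S_y[1..2s]$, so this string has period $\gamma=\gcd(\pi,\pi')$. By
$(*)$, both values of $\kappa$ equal the length of the longest prefix of $S_y$ with
period $\gamma$.
\end{proof}

\subsection{Processing All Scales}

Algorithm~\ref{alg:long} goes through the scales from large to small, and stops at a
given scale $s_0$. Deferred work is handed down to the next scale.

\begin{algorithm}[ht]
\caption{Record all runs with period at least $6s_0$.}\label{alg:long}
\begin{algorithmic}[1]
\For{each scale $s\in[s_0,n]$ in decreasing order}
  \For{each $s$-anchor $x$}
    \State create jobs of $x$ that cover the periods $[6s,24s)$\label{l:near}
    \For{each $4s$-anchor $x'$ among the ancestors of $x$ at distance less than $8s$}
      \If{$x'$ deferred a job of scale $4s$ with value $\kappa$}
        \State create jobs of $x$ that cover the periods
               $(\kappa-4s,\kappa+20s)\cap[6s,\infty)$\label{l:far}
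      \EndIf
    \EndFor
    \State process the jobs of $x$ by Lemma~\ref{lem:sparse} if $s>s_0$, and by
           Lemma~\ref{lem:full} if $s=s_0$
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

There are at most two nodes $x'$, and each has only one value $\kappa$. Hence every
anchor has at most $18+2\cdot24=\Oh(1)$ jobs.

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:long} records every run with period at least $6s_0$.
\end{lemma}
\begin{proof}
Let $\triple{v,u,p}$ be such a run. At the scale with $6s\le p<24s$, it is a target of
a job created in line~\ref{l:near}. Suppose that it is a target of a deferred job of
some scale $4s$. Then $\kappa-4s<p<\kappa+20s$ by Lemma~\ref{lem:sparse}, and
$p\ge24s$. Also, $a_{4s}(v)$ is an ancestor of $a_s(v)$ at distance less than $8s$.
Thus the run is a target of a job of scale $s$ created in line~\ref{l:far}. No job of
scale $s_0$ is deferred, so the run is eventually recorded.
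\end{proof}

\paragraph{Time and comparison complexity.}
We run the algorithm in two modes. The \emph{frugal mode} has $s_0=1$ and is meant to
save comparisons. The \emph{fast mode} has $s_0\ge\lg^4n$ and is meant to save time.

\begin{lemma}\label{lem:cost}
In both modes and all three models, Algorithm~\ref{alg:long} asks
$\Oh(n\lg(2s_0)/\sqrt{s_0})$ LCE queries and records $\Oh(C(T))$ candidates. Apart
from the queries, it makes $\Oh(C(T))$ comparisons. It needs $\Oh(C(T))$ further time
in fast mode, and polynomial time in frugal mode.
\end{lemma}
\begin{proof}
Solving all jobs of one scale $s$ by Lemma~\ref{lem:full} costs $\Oh(n/s)$ queries,
$\Oh(n)$ time and $\Oh(n)$ candidates. This accounts for scale $s_0$. A job processed
by Lemma~\ref{lem:sparse} records at most one candidate, and its cost is that of
sorting and walking.

\emph{Sorting.} Two fragments are compared by an LCE query and a comparison of the
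mismatching symbols. With merge sort, a scale needs $\Oh(n\lg s/\sqrt s)$ such steps.
These bounds decrease geometrically.

In model (U), each job makes up its own order. It keeps a list of the distinct symbols
that it has met at mismatches, looks symbols up by scanning the list, and orders them
by their position in it. If the list grows beyond $s^{1/4}$ entries, we stop and solve
the job by Lemma~\ref{lem:full} instead. The scans cost $\Oh(n\lg s/s^{1/4})$ per
scale, and $\Oh(n)$ in total. The fallback is only used if $s<\sigma^4$, that is, at
$\Oh(\lg(\sigma+1))$ scales.

\emph{Walking.} In fast mode we use a heavy path decomposition of $T$ and let $N=n$.
In frugal mode we use one of $R_x$ and let $N=|R_x|$. One LCE query matches the rest
of the predicted string against the heavy path below the current node. Where the match
ends, a \emph{child search} looks for the next symbol, and the walk continues from
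that child. A walk thus needs $\Oh(\lg(N+1))$ queries and child searches, and each
searched node has at most $N$ children. At scale $s$,
\begin{equation}\label{eq:sum}
\sum_{\text{walks}}\lg^2(N+1)=\Oh(n/\sqrt s).
\end{equation}
In fast mode this follows from $\sqrt s\ge\lg^2n$. In frugal mode it follows from
$\lg^2(N+1)=\Oh(\sqrt N)$ and the Cauchy--Schwarz inequality, which gives
$\sum_x\sqrt{|R_x|}\le\sqrt{(n/s)\cdot2n}$. This bounds the number of queries.
Moreover, each node is searched $\Oh(1)$ times per scale, since it is less than $2s$
edges below at most two $s$-anchors. It remains to implement the child searches.

\emph{Model (S).} We use binary search. By (\ref{eq:sum}), the total cost is $\Oh(n)$.

\emph{Model (O).} Following~\cite{KMR}, we build a balanced search tree over the
children of each node on demand. When a search first enters a subtree, we find the
median of its elements in linear time~\cite{Median} and partition them around it. The
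searches themselves cost $\Oh(n)$ as before. If a node with $d$ children is searched
$r$ times, then level $i$ of its search tree costs $\Oh(\min(d,rd/2^i))$, so the
construction costs $\Oh(d\lg(r+1))$. The scales $s\le d^4$ contribute $\Oh(\lg(d+1))$
to $r$. If the larger scales contribute $r'$, the cost is
$\Oh(d\lg\lg(d+4)+dr')$. For a power of two $D$, consider all nodes with
$d\in[D,2D)$. By (\ref{eq:sum}), their values $r'$ add up to at most
$\sum_{s>D^4}\Oh(n/\sqrt s)=\Oh(n/D^2)$. Their terms $dr'$ therefore add up to
$\Oh(n/D)$, and the sum over all $D$ is $\Oh(n)$.

\emph{Model (U).} We scan the children, of which there are at most $\sigma$. This
costs $\Oh(\min(n,\sigma n/\sqrt s))$ at scale $s$, and $\Oh(n\lg(\sigma+1))$ in
total.
\end{proof}

If we count only comparisons, the problem is now solved.

\begin{corollary}\label{cor:frugal}
In each model, there is a deterministic polynomial time algorithm that computes all
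runs of a trie $T$ with $\Oh(C(T))$ comparisons.
\end{corollary}
\begin{proof}
Run Algorithm~\ref{alg:long} in frugal mode. Also compute $\ext(v,p)$ for all nodes
$v$ and all $p\le5$, and record the resulting candidates. Then apply
Lemma~\ref{lem:filter}. We answer the $\Oh(n)$ LCE queries by scanning. As
in~\cite{Kos15}, we maintain classes of edges known to have equal labels, and only
compare edges from different classes. A successful test merges two classes, and an
unsuccessful one ends a query. Hence the queries need $\Oh(n)$ tests.
\end{proof}

\section{Algorithm for Computing the LCEs}\label{sec:lce}

Let $W[0..n)$ be a string whose symbols can be tested for equality. An \emph{equality
query} $(i,j,\ell)$ asks whether $W[i..i+\ell)=W[j..j+\ell)$. Queries arrive online.
We start from a structure that is essentially due to Gawrychowski et al.~\cite{GKRW}.

\begin{lemma}\label{lem:doubling}
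On a string of length $\Oh(n)$, any $q$ equality queries whose fragments together
cover $M$ positions can be answered in $\Oh((M+q)\lg^2n)$ time with at most $M+q$
symbol tests. During a query $(i,j,\ell)$, every test compares the positions $i+k$ and
$j+k$ for some $k\in[0,\ell)$, and the first failed test ends the query.
\end{lemma}
\begin{proof}
For each $h$, a union-find structure holds classes of length-$2^h$ fragments that are
known to be equal. Its elements are created on first use and located with a balanced
search tree, so each operation takes $\Oh(\lg n)$ time. A query is covered by two
checks of power-of-two length. A check returns at once if its two fragments are in the
same class. Otherwise it tests the symbols (if $h=0$) or checks both halves
recursively, and on success it unites the two classes. There are at most $M$ unions
for each $h$. A check that neither returns at once nor ends in a union is on the
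recursion stack when the query fails. Hence there are $\Oh((M+q)\lg n)$ checks and at
most $M+q$ tests.
\end{proof}

We cannot afford Lemma~\ref{lem:doubling} with $M=n$. The plan is to redirect the
queries until they cover only $n/\lg^2n$ positions. Let $L=\Oh(\lg\lg n)$ be the least
integer with $(375/374)^L\ge\lg^2n$, and let
\[
t=125^L\lceil\lg^2n\rceil=\lg^{\Oh(1)}n,\qquad b_r=t^2/125^r\quad\text{for }r\in[0,L].
\]

\subsection{Redirecting Short Comparisons}

On level $r$, the \emph{core} of a position $i$ is $W[i..i+b_r)$, and its
\emph{window} is $W[i-6b_r..i+6b_r)$. While answering a query, we generate
\emph{tasks}. A level-$r$ task is a pair $(i,j)$ of positions whose windows lie within
$W$, and it comes with a promise: \emph{if the answer to the current query is yes,
then the two windows are equal}. To execute the task, we must either verify that the
two cores are equal, or \emph{refute} the current query, that is, establish that its
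answer is no. A refutation ends the query immediately.

\begin{lemma}\label{lem:tasks}
Any $K$ level-$0$ tasks that arise during $q$ queries can be executed online in
$\Oh(n+Kt+qt^2)$ time.
\end{lemma}
\begin{proof}
On level $L$, we compare the cores with Lemma~\ref{lem:doubling}. By the promise, a
mismatch refutes the query.

Consider a level $r<L$, and write $b=b_r$ and $b'=b_{r+1}=b/125$. We cut $[0,n)$ into
\emph{blocks} of length $b$. Each block consists of five \emph{slots} of length
$25b'$. All blocks are initially \emph{closed}, and may later become \emph{open}. At
the moment when a block is opened, it may receive one \emph{hole}, which is the middle
interval of length $b'$ of one of its slots. Holes are never created at any other
time. A hole in a slot $H$ stores a shift $\delta'$, and we maintain this invariant:
\begin{quote}
The intervals $H$ and $H+\delta'$ spell the same string. The interval $H+\delta'$ lies
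in open blocks and meets no hole.
\end{quote}
New holes appear only in blocks that were closed, so they cannot violate the invariant
for older holes. A task $(i,j)$ with $i=j$ is trivial. Any other task is executed in
two steps.

\emph{Step 1: opening blocks.} While a closed block $B$ meets $[i-b,i+2b)$, we do the
following. Let $\delta=j-i$. If $|\delta|\ge b$, let $\delta'=\delta$. Otherwise, let
$\delta'$ be a multiple of $|\delta|$ in $[b,2b)$. We have $B\subseteq(i-2b,i+3b)$. In
the first case, $B+\delta'$ and the blocks that it meets lie in the window of $j$. In
the second case they lie in the window of $i$, and this window has period $|\delta|$
if the two windows are equal. In both cases, the promise says that $B$ and $B+\delta'$
spell the same string if the answer to the query is yes.

We compare $B$ with $B+\delta'$ symbol by symbol. A mismatch refutes the query.
Otherwise, we open $B$ and the at most two blocks that meet $B+\delta'$. These differ
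from $B$, since $|\delta'|\ge b$. They contain at most two holes, and each hole meets
at most two of the five shifted slots of $B$. Hence $B$ has a slot $H$ such that
$H+\delta'$ meets no hole. We create a hole in $H$ with shift $\delta'$, and no other
hole. Afterwards, we treat the closed blocks that meet $[j-b,j+2b)$ symmetrically.

\emph{Step 2: recursing.} For $k=0,\dots,124$, form the pair $(i+kb',j+kb')$. The
level-$(r+1)$ windows of its positions lie in $[i-b,i+2b)$ and $[j-b,j+2b)$, at equal
offsets. Thus they lie in open blocks, and the pair inherits the promise. Such a
window has length $12b'$. If it meets a hole, it is therefore contained in the slot of
the hole, and we add the stored shift to the position. This does not change the string
in the window. Now both windows lie in open blocks and meet no hole, and we execute
the pair as a level-$(r+1)$ task. If all $125$ tasks succeed, the cores of $i$ and $j$
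are equal.

\emph{Analysis.} Let $X_r$ be the set of positions covered by the windows of all
level-$r$ tasks. Let $O_r$ be the union of the level-$r$ blocks that are open at the
end. Step~1 ensures $O_r\subseteq X_r$, and Step~2 ensures that $X_{r+1}$ is a subset
of $O_r$ that avoids all holes. We create one hole for at most three opened blocks, so
the holes cover at least $|O_r|/375$ positions. It follows that
\[
|X_{r+1}|\le\tfrac{374}{375}|X_r|,\qquad\text{and hence}\qquad |X_L|\le n/\lg^2n .
\]
The successful block comparisons take $\sum_r\Oh(|O_r|)=\Oh(n)$ time, and the arrays
of blocks have total size $\Oh(n)$. Each query has at most one unsuccessful block
comparison, which takes $\Oh(t^2)$ time. There are $\Oh(125^LK)$ tasks on all levels.
Level $L$ takes $\Oh((|X_L|+125^LK)\lg^2n)=\Oh(n+Kt)$ time, and every other task needs
constant additional time.
\end{proof}

\subsection{Answering Arbitrary Queries}

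A difference cover~\cite{BK} keeps the number of level-$0$ tasks small.

\begin{lemma}\label{lem:equality}
Any $q$ equality queries on $W$ can be answered online in $\Oh(n+qt^2)$ time.
\end{lemma}
\begin{proof}
Let $\tau=b_0=t^2$. Call a position \emph{sampled} if its remainder modulo $\tau$ is
less than $t$ or divisible by $t$. For each of these at most $2t$ remainders, list the
fragments $W[x..x+\tau)$ that start at positions $x$ with this remainder, from left to
right. Concatenate the lists and regard each fragment as one symbol. This gives an
implicit string $W'$ of length at most $2n/t$, on which we use
Lemma~\ref{lem:doubling}.

A query $(i,j,\ell)$ with $\ell<13\tau$ is answered by scanning. Otherwise, let
$e=(i-j)\bmod t$, and choose $h\in[6\tau,7\tau)$ with $i+h\equiv e\pmod\tau$. Then
$j+h$ is divisible by $t$, so both $i+h$ and $j+h$ are sampled. Let
$z=\lfloor(\ell-h)/\tau\rfloor-5\ge1$. We compare the first $h$ and the last
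$\ell-h-z\tau<6\tau$ symbols of the two fragments by scanning. What remains is an
equality query of length $z$ on $W'$.

Each symbol test of this query compares the level-$0$ cores of $i+h+k\tau$ and
$j+h+k\tau$ for some $k\in[0,z)$. Their windows lie at equal offsets inside
$W[i..i+\ell)$ and $W[j..j+\ell)$. Hence the pair is a valid task, and we execute it
in place of the test. If the task refutes the query, we stop as after a failed test.
Classes are thus only united if they are equal. By Lemma~\ref{lem:doubling}, there are
$K=\Oh(n/t+q)$ tasks, and the work on $W'$ takes $\Oh(K\lg^2n)$ time. Since
$t\ge\lg^2n$, the claim follows from Lemma~\ref{lem:tasks}.
\end{proof}

\begin{corollary}\label{cor:lce}
There is a constant $c$ such that any $q$ LCE queries on a trie with $n$ edges can be
answered online in $\Oh(n+q\lg^cn)$ time, using only equality tests.
\end{corollary}
\begin{proof}
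Let $W$ be the concatenation of the node labels along all heavy paths, each read
downwards. A vertical path consists of $\Oh(\lg n)$ fragments of $W$. Hence
$\Oh(\lg n)$ equality queries decide whether two vertical paths spell the same string.
An LCE query in either direction is a binary search over such decisions.
\end{proof}

\section{Combining the Algorithms}\label{sec:together}

The fast mode finds the long periods. For the short ones, we cut the trie into pieces.

\begin{lemma}\label{lem:reduce}
In each model, computing the runs of a trie $T$ with $n$ edges reduces in $\Oh(C(T))$
time to computing the runs of tries $T_1,T_2,\dots$ in the same model. Each $T_i$ has
$\lg^{\Oh(1)}(n+2)$ edges, and $\sum_iC(T_i)=\Oh(C(T))$.
\end{lemma}
\begin{proof}
Let $s_0$ be the least scale with $s_0\ge\lg^{2c+4}(n+2)$, where $c$ is the constant
from Corollary~\ref{cor:lce}. If $n\le s_0$, we return $T$ itself. Otherwise, we run
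Algorithm~\ref{alg:long} in fast mode. By Lemmas~\ref{lem:correct} and~\ref{lem:cost}
and Corollary~\ref{cor:lce}, this records all runs with period at least $6s_0$ in
$\Oh(C(T))$ time.

Next, we partition the edges into $\Oh(n/s_0)$ connected \emph{pieces} of at most
$2s_0$ edges. This is done bottom-up. Each child passes to its parent fewer than $s_0$
unassigned edges, plus its own edge. The parent collects these groups one at a time,
and cuts off a piece whenever it holds at least $s_0$ edges. The edges left over at
the root form the last piece.

The trie $T_i$ consists of the $i$-th piece and its \emph{stem}. If $z$ is the highest
node of the piece, the stem is the path of the $12s_0$ edges above $z$, or of all
edges above $z$ if there are fewer. Children keep their order. The pieces partition
the children of each node and use no new labels. The stems have $\Oh(n)$ edges in
total and do not branch. Hence $\sum_iC(T_i)=\Oh(C(T))$.

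Consider a run of $T$ with bottom $v$ and period $p<6s_0$, and let the edge above $v$
be in piece $i$. Then $T_i$ contains the $2p$ edges above $v$, so it also has a run
with bottom $v$ and period $p$. Therefore, we take each run of $T_i$ that has period
$p<6s_0$ and contains an edge of the piece, and record the candidate of $T$ with the
same bottom and period.

The top of this candidate is the same as in $T_i$, unless the run covers an entire
stem of length $12s_0>2p$. In that case, $p$ is the shortest period of the stem, by
the periodicity lemma and $(*)$. All these runs of $T_i$ thus have the same period $p$
and the same top $z\up(p+\ext(z,p))$ in $T$, which costs one LCE query per piece. The
$\Oh(n/s_0)$ additional queries take $\Oh(n)$ time, and we record $\Oh(n)$ additional
candidates. Finally, we apply Lemma~\ref{lem:filter}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
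Apply Lemma~\ref{lem:reduce} to $T$, and once more to each resulting trie. This takes
$\Oh(C(T))$ time. It leaves \emph{tiny} tries with at most $m=(\lg\lg n)^{\Oh(1)}$
edges each, whose values $C(\cdot)$ add up to $\Oh(C(T))$.

Number the nodes of each tiny trie in preorder. The behavior of the algorithm from
Corollary~\ref{cor:frugal} depends only on the shape of the trie and on the outcomes
of its comparisons. A shape is encoded by at most $2m+2$ bits, and we use it as an
index into a table. Each table entry stores the part of the decision tree of the
algorithm that has been seen so far, with the list of runs at each leaf.

For a tiny trie $T'$, we follow the stored decision tree and perform its comparisons.
If we reach a leaf, we copy its runs. This takes $\Oh(C(T'))$ time. If we reach a
missing branch, we run the algorithm on $T'$ and insert its sequence of comparisons
and its output, in $m^{\Oh(1)}$ time. The latter happens at most once for each shape
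and each pattern of order (or equality) relations among the labels. There are
$\Oh(4^m)$ shapes and at most $m^m$ patterns per shape. The table therefore costs
$4^mm^{m+\Oh(1)}=n^{o(1)}$ time overall, and the total time is $\Oh(C(T))$. In model
(S), all arrays have total size $\Oh(n)$, which gives the space bound.
\end{proof}

\section{Lower Bound for Unsorted Children}\label{sec:lower}

A node of a trie can have about $\lg\sigma$ different symbols that would each complete
a square. The idea of the lower bound is that every child of such a node must be
located among these symbols.

\begin{theorem}\label{thm:lower}
Let $\sigma$ be sufficiently large and $n\ge\sigma$. In model \textup{(O)}, every
deterministic algorithm that decides whether a trie with at most $n$ edges and at most
$\sigma$ distinct labels has a run makes $\Omega(n\lg\lg\sigma)$ comparisons in the
worst case.
\end{theorem}
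\begin{proof}
A trie has a run if and only if some vertical path spells a square. We use real
numbers as symbols. Let $k=\lfloor\frac12\lg\sigma\rfloor$, $D=2^k$ and
$G=\lfloor n/(2D)\rfloor$. Define the Zimin words by $Z_0=\epsilon$ and
$Z_j=Z_{j-1}\,j\,Z_{j-1}$. The word $Z_k$ has length $D-1$. It is square-free, because
every non-empty fragment contains its largest symbol only once. On the other hand,
$Z_k$ ends with $Z_j$ for each $j\in[1,k]$, so $Z_k\,j$ ends with the square
$(Z_{j-1}\,j)^2$.

Let $c_1\cdots c_G$ be a square-free word over $\{-1,-2,-3\}$, which exists
by~\cite{Thue}. We start with a path that spells $c_1Z_kc_2Z_k\cdots c_GZ_k$ from the
root downwards. It is square-free, since a square that contains a negative symbol
would induce a square in $c_1\cdots c_G$. At the end of each copy of $Z_k$ we attach
$D$ leaves. The trie has $2GD\le n$ edges, and $GD\ge n/4$ leaves.

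Fix $\varepsilon_1,\dots,\varepsilon_D\in(0,1)$ such that
$1,\varepsilon_1,\dots,\varepsilon_D$ are linearly independent over $\mathbb Q$. Each
function $f$ from the leaves to $\{1,\dots,k\}$ defines an input: if $w$ is the $i$-th
leaf of its parent, it gets the label $f(w)+\varepsilon_i$. No leaf label occurs on
the path, so none of these inputs has a run.

Assume that two functions $f\ne f'$ lead to the same sequence of comparison outcomes.
For $\theta\in[0,1]$, consider the leaf labels
$f(w)+\theta(f'(w)-f(w))+\varepsilon_i$. The difference of any two labels is an affine
function of $\theta$. Hence the comparisons of the algorithm have the same outcomes
for every $\theta$. Choose a leaf $w_0$ with $f(w_0)\ne f'(w_0)$, and say that it is
the $i_0$-th leaf of its parent. For some $\theta\in(0,1)$, its label equals the
integer $j=\max(f(w_0),f'(w_0))\le k$. For this $\theta$, the tree contains a square.

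The tree is also a valid input. We have
$\theta\in\mathbb Q+\mathbb Q\varepsilon_{i_0}$. If two sibling leaves had the same
label, then $\varepsilon_i-\varepsilon_{i'}\in\mathbb Q+\mathbb Q\varepsilon_{i_0}$
for some $i\ne i'$, contradicting linear independence. Leaf labels are positive, so
they differ from the symbols $c_1,\dots,c_G$. In total, there are at most
$k^2D+k+3\le\sigma$ distinct labels. The algorithm answers this input incorrectly, a
contradiction.

The ternary decision tree of the algorithm thus has at least $k^{GD}$ leaves, and its
depth is at least $GD\log_3k=\Omega(n\lg\lg\sigma)$.
\end{proof}

Since a trie with $\sigma$ distinct labels has maximum degree at most $\sigma$, the
bound $\Oh(n\lg\lg(\Delta+4))$ is optimal both in terms of the degree and in terms of
the alphabet size.

\section{Conclusion and Open Questions}

The runs of a trie can be computed in linear time over a general ordered alphabet if
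the children are sorted, and hence always over a linearly-sortable alphabet. Unsorted
children raise the complexity to $\Theta(n\lg\lg\sigma)$, and an unordered alphabet
raises it to $\Theta(n\lg\sigma)$. It remains open whether the linear bound can be
reached by an algorithm as simple and practical as the one for strings~\cite{EF}.
Kosolobov's question whether $q$ arbitrary LCE queries can be answered in $\Oh(n+q)$
time~\cite{Kos16} also remains open in general. Corollary~\ref{cor:lce} answers it
only for $q\le n/\lg^cn$.

\end{document}
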